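\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of the Tensor Hierarchies\\[.4cm]
of $d\geq 5$ Field Theories}

\vspace{.8cm}
Claude. Autonomous unpublished manuscript
\vspace{.8cm}

{\bf Abstract}
\end{center}

\begin{quotation}
{\small
In the tensor hierarchy of a bosonic field theory, the $(d-1)$-form potentials couple through tensors $Y$ annihilated by the embedding tensor, and the $d$-form potentials through tensors $W$ annihilated by the $Y$s. The known $Y$s are the variations of the deformation tensors and the known $W$s are the derivatives of the constraints. Hartong and Ort\'{\i}n left open whether there are others. We prove that, in every dimension $d\geq5$, there are no others among the tensors given by a single contraction formula valid for all theories, at any order in the couplings and with any number of traces. For a fixed symmetry algebra and field content there can be others. At a regular solution of the constraints they are counted by the ungauged symmetries and by the infinitesimal moduli of the gauging. Both kinds occur in $SO(6)$-gauged maximal 5-dimensional supergravity.
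}
\end{quotation}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The tensor hierarchies\footnote{Tensor hierarchies go back to Refs.~\cite{dWS1,dWNS}.} of generic bosonic field theories have been constructed in $d=4$ \cite{BHHHO}, in $d=5,6$ \cite{HO} and in $d=8$ \cite{LO}. According to the scheme of Ref.~\cite{HO}, which extends observations made in Refs.~\cite{BGNR,dWS2}, a hierarchy should always end with

\begin{enumerate}
\item One $(d-2)$-form (\textit{ad-form}) for each generator $\delta_A$ of the symmetry algebra $\fg$.
\item One $(d-1)$-form (\textit{de-form}) for each deformation tensor $c^\sharp$, the embedding tensor $\vartheta_I{}^A$ included.
\item One $d$-form (\textit{top-form}) for each constraint $Q^\flat(c)=0$.
\end{enumerate}

\noindent
The St\"uckelberg couplings of the de-forms and top-forms are the tensors
\begin{equation}\label{eq:standard}
Y_A{}^\sharp=\delta_Ac^\sharp\,,\qquad
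W_\sharp{}^\flat=\frac{\partial Q^\flat}{\partial c^\sharp}\,,
\end{equation}
which we will call \textit{standard}. When the constraints hold, they satisfy
\begin{equation}\label{eq:orth}
\vartheta_I{}^AY_A{}^\sharp=0\,,\qquad Y_A{}^\sharp W_\sharp{}^\flat=0\,.
\end{equation}

The authors of Ref.~\cite{HO} pointed out that this gives only a lower bound on the field content. Eqs.~(\ref{eq:orth}) might have further solutions, and gauge covariance might then require further potentials. They could neither exclude such solutions nor find one.

Much has been learnt since then about the algebra behind the hierarchies. Their representations are organized by tensor hierarchy algebras \cite{Palmkvist}, and a differential graded Lie algebra gives the field strengths to all orders \cite{GHP,BH}. Such an algebra can be associated to any embedding tensor \cite{Lavau,LS,LP}, and the deformations of embedding tensors have their own cohomology \cite{STZ}. These works construct complexes of St\"uckelberg tensors which, as stressed in Ref.~\cite{LS}, need not be exact. To our knowledge, the general solution of Eqs.~(\ref{eq:orth}) has not been determined.

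The problem has two versions, and we are going to treat both. A \textit{generic tensor} is a linear combination, with numerical coefficients, of contractions of the structure constants, generators and deformation tensors. It is defined by the same formula in all theories, and these are the tensors out of which a generic hierarchy is built. In a \textit{particular} theory one may use any polynomial in the components of the $c^\sharp$. We will prove the following for every $d\geq 5$, with any number of additional free indices understood:

\begin{enumerate}
\item[I.] A generic tensor that vanishes in every theory does so as a formal consequence of the constraints $Q^\flat=0$, the Jacobi identity and the commutation relations.

\item[II.] If a generic tensor $Y'_A$ satisfies $\vartheta_I{}^AY'_A=0$ in every theory, then there are generic tensors $M_\sharp$ such that, in every theory,
\begin{equation}
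Y'_A=Y_A{}^\sharp M_\sharp\,.
\end{equation}

\item[III.] If generic tensors $W'_\sharp$ satisfy $Y_A{}^\sharp W'_\sharp=0$ in every theory, then there are generic tensors $M_\flat$ such that, in every theory,
\begin{equation}
W'_\sharp=W_\sharp{}^\flat M_\flat\,.
\end{equation}

\item[IV.] In a particular theory the analogues of II and III can fail. At a regular solution of the constraints (Section~\ref{sec-particular}), the values of the $Y$-tensors modulo the standard ones are dual to the symmetries that are unbroken but not gauged. Those of the $W$-tensors are dual to the non-trivial first-order deformations of the solution.
\end{enumerate}

By II and III, any additional generic de-form or top-form can be absorbed by a redefinition of the standard ones. The lower bound of Ref.~\cite{HO} is therefore exact for the generic hierarchy, in $d=5,6$ and in all higher dimensions.

Our tools are the diagrammatic calculus of invariant tensors \cite{Kontsevich,GeK,DM} and the theory of $L_\infty$ algebras \cite{LaSt}. Most of the work concerns tensors containing traces, since an exact sequence of tree diagrams can cease to be exact when loops are allowed \cite{MMS}.

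In Section~\ref{sec-general} we set up the problem in arbitrary dimension. Statements I--III are proven in Section~\ref{sec-generic} and statement IV in Section~\ref{sec-particular}.

\section{The $d$-dimensional general tensor hierarchy}
\label{sec-general}

\subsection{Deformation tensors and constraints}

The field strengths $F^a$ of rank $p=2,\dots,d-2$, electric and magnetic, take values in finite-dimensional real representations $L_p$ of a finite-dimensional Lie algebra $\fg$. We denote the generators by $T_A$, the structure constants by $f_{AB}{}^C$, the 2-form field strengths by $F^I$ and those of the ad-forms by $K_A$. We also set $L_1=\fg$ and $L_{d-1}=\fg^*$.

Electric-magnetic duality gives an invariant, non-degenerate pairing of $L_p$ with $L_{d-p}$. For $p=d/2$ it is symmetric if $p$ is odd and antisymmetric if $p$ is even. If the field strengths are treated as free graded-commuting variables, the pairing defines a Poisson bracket of degree $-d$ (Appendix~\ref{app-conventions}), and $\delta_AF^a=\{\mu_A,F^a\}$ with $\mu_A$ quadratic in the $F^a$.

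The deformation tensors $c^\sharp$ are the coefficients of the most general polynomial of degree $d+1$,
\begin{equation}
c=\Theta(F)+\vartheta_I{}^AF^IK_A\,.
\end{equation}
The quadratic terms of $\Theta$ are the St\"uckelberg tensors $Z$, and the higher ones are the Chern--Simons tensors. The Bianchi identities are $\mathfrak{D}F^a=\{c,F^a\}$. The constraints $Q^\flat$ are the coefficients of
\begin{equation}\label{eq:constraints}
Q_0\equiv\tfrac12\{c,c\}-\vartheta_I{}^AF^I\mu_A\,,\qquad
Q_I\equiv-\vartheta_I{}^A\delta_Ac\,.
\end{equation}
For $d=5,6$ these are exactly the tensors and constraints of Ref.~\cite{HO}, as shown in Appendix~\ref{app-56}. By a \textit{theory} we mean a choice of $\fg$, of the $L_p$ and of a solution $c$ of the constraints. The scalars will play no role.

\subsection{Generic tensors}

A generic tensor is a finite linear combination of diagrams, not necessarily connected, with vertices $f$, $T$ and $c^\sharp$. The lines are contractions, made with Kronecker deltas or with the pairing, and the legs are free indices.\footnote{We exclude closed lines without vertices, which are the dimensions of the $L_p$. Nothing is lost: these dimensions can be increased by adding decoupled fields and generators, so an identity that is polynomial in them holds coefficient by coefficient.} Lines that do not carry an adjoint index will be called \textit{$F$-lines}.

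A leg has \textit{rank} $p$ if it is to be contracted with an element of $L_p$. Thus a lower index $A$ has rank 1, a lower index $I$ has rank 2 and an upper index $A$ has rank $d-1$. Cutting an $F$-line produces two legs, of ranks $p$ and $d-p$.

The \textit{relations} are the Jacobi identity, the commutation relations of the $T_A$ and the constraints. Each is a combination of trees and may be inserted in any diagram. For a fixed set of legs we define:

\begin{enumerate}
\item $\cT$, the space of diagrams modulo the relations.
\item $\cT^\xi$ and $\cT^u$, the same with one more leg, $\xi$ of rank 1 or $u$ of rank 2.
\item $\dot\cT$, the space of diagrams in which exactly one vertex $c^\sharp$ is replaced by a \textit{dotted} vertex $\dot c^\sharp$, modulo the relations and the linearized constraints $\dot c^\sharp W_\sharp{}^\flat=0$.
\end{enumerate}

\noindent
A dot on a whole diagram denotes the sum over all ways of dotting one of its vertices $c^\sharp$. This operation respects the relations. The substitutions $\sigma:\dot c\mapsto\delta_\xi c$ and $\theta:\xi^A\mapsto u^I\vartheta_I{}^A$ give, by Eqs.~(\ref{eq:orth}), a complex
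\begin{equation}\label{eq:sequence}
0\longrightarrow\dot\cT\stackrel{\sigma}{\longrightarrow}\cT^\xi
\stackrel{\theta}{\longrightarrow}\cT^u\,.
\end{equation}
Given I, statement II says that $\ker\theta=\im\sigma$, and III says that $\sigma$ is injective. Observe that working modulo $\im\sigma$ amounts to imposing $\delta_\xi c=0$.

\subsection{Reduction to blocks}
\label{sec-blocks}

Let $x_1,x_2,\dots$ be the legs of rank 1 other than $\xi$. We are going to remove them.

Since $f$ has one upper index, each connected piece made of adjoint lines and vertices $f$ is a tree ending on a $T$, a tree ending on an upper adjoint leg, or a \textit{wheel}, that is, a closed chain of $f$s with trees attached. Its \textit{leaves} $y_j$ are vertices $\vartheta$ or $\dot\vartheta$, or the legs $\xi$ and $x_i$. Modulo the Jacobi identity and the commutation relations we have the usual bases of free Lie algebras and their enveloping algebras:

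\begin{enumerate}
\item Along an $F$-line, the words $T(y_1)\cdots T(y_k)$.
\item For a wheel, the cyclic words $\tr(\ad y_1\cdots\ad y_k)$.
\item For a tree ending on a leg, the words $\ad y_1\cdots\ad y_k\,(y_0)$, where $y_0$ is any fixed leaf.
\end{enumerate}

\noindent
In the third case, if some leaves are legs $x_i$, we choose as $y_0$ the one with the smallest $i$ and call it the \textit{starting leaf}. Otherwise we leave the tree as it is.

We regard the chain of $\ad$s in a wheel, or after a starting leaf, as a new kind of line. This \textit{Wilson line} carries an auxiliary representation $E$ and has vertices $\rho(y)$. We then delete every $x_i$, cutting the line on which it sits. The connected pieces that remain are \textit{blocks}: connected diagrams with vertices $c,T,f,\rho$, without wheels and without legs $x_i$. We include the commutation relations of $\rho$ among their relations.

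The constraints act block by block. Indeed, a constraint has no lower adjoint index, and its upper adjoint index, if any, can be treated as a leaf while the rest of the diagram is brought to the above form. Writing out the constraint then produces vertices that are not separated by any $x_i$. The same holds for the linearized constraints and for the substitutions $\sigma$ and $\theta$.

Each space in Eq.~(\ref{eq:sequence}) is therefore a direct sum, over the patterns in which blocks can be joined, of tensor products of spaces of blocks, averaged over the finite symmetry group of the pattern. The maps act only on the block containing the dot or $\xi$. Hence it is enough to prove exactness for blocks. Since the relations and the maps preserve the number of loops, we can do so for each number of loops separately.

\subsection{Trees as operations}
\label{sec-operations}

If one leg of a tree is chosen as its output, or \textit{root}, each vertex becomes an operation. The vertices $c,T,f$ give brackets
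\begin{equation}
\ell_k:L_{p_1}\otimes\cdots\otimes L_{p_k}\longrightarrow L_{p_1+\cdots+p_k-1}\,,
\end{equation}
and $\rho$ gives the actions of $\fg$ on $E$ and $E^*$ and a map $E\otimes E^*\to L_{d-1}$. We write
\begin{equation}
\partial=\ell_1\,,\qquad \iota_ab=[a,b]=\ell_2(a,b)\,.
\end{equation}
Thus $\partial$ consists of $\vartheta$, the $Z$s and the transpose of $\vartheta$, and $\iota_y$ is the action of $y\in\fg$. For $k\geq3$,
\begin{equation}\label{eq:strict}
\ell_k=0\quad\text{if (a) an argument has rank 1, or (b) the value has rank $d-1$.}
\end{equation}

As recalled in Appendix~\ref{app-conventions}, the $L_\infty$ identities for the $\ell_k$ consist of $Q_0=0$, the Jacobi identity, the commutation relations and $\delta_Ac=0$. The last of these is not one of our relations. However, in a tree block every adjoint line carries a Lie polynomial in $\vartheta$s and $\xi$, and $Q_I=0$ implies $\delta_yc=0$ for every Lie polynomial $y$ in $\vartheta$s. So the $L_\infty$ identities hold inside undotted tree blocks, modulo $\im\sigma$ if $\xi$ is present. In a block with loops we will use them only after cutting the loops open.

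By a \textit{model} we mean a collection of spaces $L_1,\dots,L_{d-1},E,E^*$, with no duality assumed among them, on which these operations are defined and satisfy the relations for every choice of root. Rooted trees modulo the relations form the free model on their inputs. Any $L_\infty$ algebra concentrated in ranks $1,\dots,d-1$ that satisfies Eq.~(\ref{eq:strict}) is also a model, once it is supplied with $L_1$-modules $E,E^*$ and an equivariant map $E\otimes E^*\to L_{d-1}$.

\section{The generic $Y$- and $W$-tensors}
\label{sec-generic}

\subsection{Tree blocks}

\subsubsection{The $W$-tensors}

Choose any leg of the dotted blocks as root. Consider the space of all rooted trees on the remaining legs with at most one dot, modulo the relations and the linearized constraints, and set trees with two dots to zero. With the operations $f,T,\rho$ and $c+\dot c$, this space is a model.

The operator $\nu$ that counts dots is a derivation of the operations $f,T,\rho$. We can therefore adjoin it to $L_1$ as a new generator. The result is still a model, because the constraints have no inputs of rank 1. In this model
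\begin{equation}
\delta_\nu(c+\dot c)=\dot c\,.
\end{equation}
Hence, for any combination $\Gamma$ of dotted trees, evaluating $\sigma(\Gamma)$ at $\xi=\nu$ gives back $\Gamma$. This shows that $\sigma$ is injective on trees.

\subsubsection{The $Y$-tensors}

Now we take $\xi$ as root. A combination $y$ of tree blocks is then an element of rank $d-1$ of the free model, and $\theta(y)=\partial y$. We will compare the free model with an acyclic algebra $\fF$ in which the rank is not bounded.

Let $z_j$ be the inputs of ranks $2,\dots,d-1$, and $v_i$ those of rank 2. Let $\fh_0$ be the free Lie algebra on the symbols $\partial v_i$, and $U$ its enveloping algebra. We take $E$ and $E^*$ to be the free $U$-modules on the corresponding legs. Then $E\otimes E^*$ is also a free $U$-module, and we add a basis of it to the $z_j$, with rank $d-1$. Let $M$ be the free $U$-module on all the $z_j$ and on the symbols $\partial z_j$ for $z_j$ of rank at least 3. We define
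\begin{equation}
\fF=\fh_0\oplus\{\text{trees with vertices $\ell_k$, $k\geq2$, and leaves in $M$}\}\,.
\end{equation}
The trees, which include $M$ itself, are subject only to the graded antisymmetry of the $\ell_k$. The algebra $\fh_0$ acts on them by derivations. This action and Eq.~(\ref{eq:strict}a) define the brackets with arguments in $\fh_0$.

We set $\partial=0$ on $\fh_0$ and on the symbols $\partial z_j$, and extend $z_j\mapsto\partial z_j$ equivariantly to $M$. On a tree $\ell_k(a_1,\dots,a_k)$ we define $\partial$ recursively by the $k$-th $L_\infty$ identity. By induction, $\partial$ is $\fh_0$-equivariant. The identities with an argument in $\fh_0$ only express equivariance, so all those with $k\geq2$ hold. By Eq.~(\ref{eq:bianchi}), $\partial^2$ is then a derivation of every $\ell_k$. It vanishes on the generators, so $\partial^2=0$.

To see that $\fF$ is acyclic, consider the free graded Lie algebra $\mathfrak L$ on all the $z_j$ and $\partial z_j$. It is acyclic because its space of generators is. Moreover, $\mathfrak L=\fh_0\ltimes\mathrm{Lie}(M)$, since both sides have the same universal property (Lazard elimination). Sending $\ell_2$ to the Lie bracket and the higher $\ell_k$ to zero gives a chain map $\fF\to\mathfrak L$. Filter both sides by the number of leaves in $M$, which $\partial$ does not increase. The associated graded map is the identity on $\fh_0$ and, on $n\geq1$ leaves, the quasi-isomorphism of Eq.~(\ref{eq:koszul}). Hence $\fF$ is acyclic.

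We now impose Eq.~(\ref{eq:strict}b). Let $J\subset\fF_{d-1}$ be spanned by the trees whose root vertex is an $\ell_k$ with $k\geq3$, and let
\begin{equation}
\mathcal I=\partial J+J+\partial\fF_d+\fF_{\geq d}\,.
\end{equation}
This space is stable under $\partial$ and $\fh_0$. Every other bracket with an element of $\mathcal I$ has rank at least $d$, except for
\begin{equation}
[\partial j,a]=\partial[j,a]\pm[j,\partial a]\in\partial\fF_d+J\,,
\qquad j\in J\,,\quad a\in\fF_2\,.
\end{equation}
Thus $\mathcal I$ is an ideal and $\fF/\mathcal I$ is a model.

Suppose that $\theta(y)=0$, and let $\tilde y\in\fF_{d-1}$ be given by the same trees as $y$. Evaluation in $\fF/\mathcal I$ shows that $\partial\tilde y\in\partial J$. Since $\fF$ is acyclic,
\begin{equation}
\tilde y\in J+\partial\fF_d\,.
\end{equation}
On the other hand, by Section~\ref{sec-operations}, the free model modulo $\im\sigma$ is an $L_\infty$ algebra satisfying Eq.~(\ref{eq:strict}). The natural map from $\fF$ to it commutes with $\partial$, annihilates $\mathcal I$ and sends $\tilde y$ to $y$. We conclude that $y\in\im\sigma$.

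\subsection{One-loop blocks}

We give the loop an orientation, unless it is a closed Wilson line, which already has one. The unoriented blocks are recovered by averaging over the two orientations, and this preserves exactness. An oriented one-loop block can be evaluated as a trace in any finite-dimensional model.

From now on $v,v_i$ denote legs of rank 2 and $\beta$ a leg of rank 3. We write $X_v=\iota_{\partial v}$ and $\rho_v=\rho(\partial v)$.

\subsubsection{Normal forms}
\label{sec-words}

We need two facts about undotted tree blocks without $\xi$.

First, every tree $a$ with values in $L_2$ is a combination of the trees
\begin{equation}\label{eq:Vtrees}
X_{v_1}\cdots X_{v_k}v\,,\qquad X_{v_1}\cdots X_{v_k}\partial\beta\,.
\end{equation}
Consequently $\partial a$ is a Lie polynomial in the $\partial v_i$, which is zero in the second case. The proof is by induction on the number of legs. If $a=[y,a']$, then $y$ is a Lie polynomial in elements $\partial a_j$, and the induction hypothesis applies to $a'$ and the $a_j$. Otherwise $a$ is a leg or $a=\partial b$, with $b$ of rank 3. Such a $b$ is a leg, or is of the form $\partial b'$, which gives zero, or is a bracket $[b_1,b_2]$, which the Leibniz rule reduces to the previous case.

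Second, call \textit{operator} a tree with a distinguished input and output, both $F$-lines. As a map $L_p\to L_q$ it has \textit{degree} $q-p$. Every operator is a combination of words in the letters
\begin{equation}\label{eq:letters}
\partial\ \ (\text{degree}-1)\,,\qquad
\iota_v\ \ (\text{degree }1)\,,\qquad
\iota_\beta\ \ (\text{degree }2)\,,
\end{equation}
and in \textit{heavy} letters, of degree at least 3. Wilson lines and the remaining legs occur only inside heavy letters.

To prove this, follow the path from the input to the output. A stretch of Wilson line on the path maps $L_1$ to $L_{d-1}$ and is heavy because $d\geq5$. A vertex $\ell_k(a_1,\dots,a_{k-1},\cdot\,)$ with $k\geq3$ is heavy by Eq.~(\ref{eq:strict}a), and so is $\iota_a$ if $a$ has rank at least 4. A tree $a$ of rank at most 3 is a leg, or $\partial a'$, or $[a',a'']$. In the last two cases Eqs.~(\ref{eq:cartan}) express $\iota_a$ through smaller trees and heavy letters.

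In a non-vanishing word no two $\partial$s are adjacent. Therefore its degree is at least $-1$, and a word of degree $-1$ begins and ends with $\partial$.

If $\xi$ is present and we work modulo $\im\sigma$, the same proofs apply. Then $\xi$ may replace one of the $X$s in Eq.~(\ref{eq:Vtrees}), and it is an additional letter of degree 0 that commutes with $\partial$.

\subsubsection{Undotted loops}
\label{sec-tau}

If the loop is a closed Wilson line we use Eq.~(\ref{eq:Vtrees}). Otherwise it contains an $F$-line, at which we can cut it, and the block is a combination of traces of words of degree zero. A non-vanishing cyclic word with $n$ letters other than $\partial$ has at most $n$ letters $\partial$. Degree zero then forces it to alternate between $\partial$s and $\iota_v$s. Thus the undotted one-loop blocks without $\xi$ are spanned by
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_0(v_1,\dots,v_n)&=\tr_E(\rho_{v_1}\cdots\rho_{v_n})\,,\\
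\tau_p(v_1,\dots,v_n)&=\tr_{L_p}(\partial\iota_{v_1}\cdots\partial\iota_{v_n})\,,
\qquad 1\leq p\leq d-2\,,
\end{aligned}
\end{equation}
with $n\geq1$. In particular, such a block vanishes if it has a leg of rank greater than 2 or an open Wilson line.

We also need two independence statements. Let $R$ be a finite-dimensional complex concentrated in ranks $1,\dots,d-1$. Let $\mathfrak a_1$ consist of its chain maps and, for $p\geq2$, let $\mathfrak a_p$ consist of all the linear maps that raise the rank by $p-1$. Both $\mathfrak a$ and $\mathfrak a\ltimes R$ are differential graded Lie algebras, and hence models, with $E$ any $\mathfrak a_1$-module and $E^*=0$.

\begin{enumerate}
\item \textit{The $\tau_p$, for all $p$ and all cyclic orders of the legs, are linearly independent.} Take for $R$ the identity map $\mathbb R^m\to\mathbb R^m$ between ranks $p+1$ and $p$. The $v_i\in\mathfrak a_2$ are then arbitrary matrices. The difference between the values of $\tau_q$ in $\mathfrak a\ltimes R$ and in $\mathfrak a$ is $\delta_{pq}\tr(v_1\cdots v_n)$, and these traces are independent for $m\geq n$. Comparing $E=R_p$ with $E=0$ isolates $\tau_0$ in the same way.

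\item \textit{The words in the letters (\ref{eq:letters}) that act on $L_p$, contain no $\partial\partial$ and stay within ranks $1,\dots,d-1$ are linearly independent.} Take for $R$ the space that has these words, up to some length, as a basis, and let the letters act by concatenation.
\end{enumerate}

\subsubsection{The $Y$-tensors}

Modulo $\im\sigma$ we have $\partial\xi\partial=0$, so the above counting is unchanged. With $n\geq1$ legs besides $\xi$, the one-loop blocks are spanned by
\begin{equation}\label{eq:xiloops}
\tr_E(\xi\rho_{v_1}\cdots\rho_{v_n})\,,\qquad
\tr_{L_p}(\xi\,\partial\iota_{v_1}\cdots\partial\iota_{v_n})\,,\quad 1\leq p\leq d-2\,.
\end{equation}
Since $\iota_{\partial u}=\partial\iota_u+\iota_u\partial$, their images under $\theta$ are the $\tau_p(u,v_1,\dots,v_n)$, which are independent.

For $n=0$ the blocks are spanned by $\tr_E\xi$ and by $\tr_{L_p}\xi$ with $2\leq p\leq d-2$. Their images are $\tau_0(u)$ and $\tau_p(u)+\tau_{p-1}(u)$, which are also independent. Hence $\ker\theta=\im\sigma$ at one loop.

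\subsubsection{The $W$-tensors}

We first show that the dotted one-loop blocks are spanned by the following ones, with the legs taken in all orders:
\begin{equation}\label{eq:dotted}
\begin{aligned}
\mathsf A_p&=\tr_{L_p}(\partial\dot\iota_{v_1}\partial\iota_{v_2}\cdots\partial\iota_{v_n})\,,
&&2\leq p\leq d-3\,,\\
\mathsf B_0&=\tr_E(\dot\rho_{v_1}\rho_{v_2}\cdots\rho_{v_n})\,,\\
\mathsf B_p&=\tr_{L_p}(\dot\partial\iota_{v_1}\partial\iota_{v_2}\cdots\partial\iota_{v_n})\,,
&&1\leq p\leq d-2\,,\\
\mathsf C_p(w)&=\tr_{L_{p-1}}(\dot\partial\,\partial\,w)\,,
&&2\leq p\leq d-2\,,\\
\mathsf D_p(a)&=\tau_p(\dot a,v_2,\dots,v_n)\,,
&&0\leq p\leq d-2\,.
\end{aligned}
\end{equation}
Here $w$ is a word of degree 2 in the letters (\ref{eq:letters}) that contains no $\partial\partial$ and neither begins nor ends with $\partial$. The tree $a$ runs over a basis of the undotted $L_2$-valued trees with at least one vertex.

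Bring the block to the form of Section~\ref{sec-blocks}, and call \textit{nodes} the pieces that remain when the $F$-lines are removed. A node is a vertex of $\Theta$, a pair $X=T\vartheta$, a Wilson line with its $\vartheta$s, or a Lie polynomial in $\vartheta$s ending on a leg. There are four possibilities for the node that carries the dot.

\begin{enumerate}
\item \textit{An $F$-line separates it from the loop.} By Section~\ref{sec-tau}, the block is a combination of terms $\tau_p(y,v_2,\dots)$, with $y$ a dotted $L_2$-valued tree. The root node of $y$ is $Z$ or $X$. If it is undotted, we absorb it in the part containing the loop and repeat the argument with a smaller $y$. If it is dotted, then $y=\dot a$ up to terms of the previous kind, where $a$ is $y$ without the dot. By induction we get only the $\mathsf D_p(a)$. In the other three cases we work modulo these.

\item \textit{It is a closed Wilson line.} The dotted factor is $\rho(\dot\partial a)=(\rho_a)\dot{}-\rho_{\dot a}$. Expanding all the factors by Eq.~(\ref{eq:Vtrees}) gives the $\mathsf B_0$.

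\item \textit{It is an open Wilson line or a Lie polynomial, and lies on the loop.} The loop enters and leaves the node through two $\vartheta$s, at least one of them undotted. The rest of the loop is an operator $L_{d-2}\to L_2$, of negative degree. Its words begin and end with $\partial$, so the block vanishes.

\item \textit{It is an $X$ or a vertex of $\Theta$, and lies on the loop.} The block is then $\tr(\dot b\,b')$, where $b$ is the operator formed by the node and the trees attached to it. Expanding $b$ and $b'$ gives cyclic words with one dotted letter.
\end{enumerate}

In the last case, call \textit{gaps} the spaces between consecutive letters other than $\partial$ and $\dot\partial$. Since
\begin{equation}\label{eq:dd}
\partial\partial=0\,,\qquad\dot\partial\partial=-\partial\dot\partial\,,
\end{equation}
each gap holds at most one letter, except that one gap may hold $\dot\partial\partial$. The condition of degree zero reads
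\begin{equation}
\sum_{\text{letters}\,\neq\,\partial,\dot\partial}(\text{degree}-1)
+\#\{\text{empty gaps}\}=\#\{\text{gaps holding }\dot\partial\partial\}\leq1\,.
\end{equation}
Heavy letters are thus excluded. If the right-hand side is 1 we get $\mathsf C_p(w)$. If it is 0 the word alternates and we get $\mathsf A_p$ or $\mathsf B_p$. There is no $\mathsf A_1$ or $\mathsf A_{d-2}$, because for these values of $p$ the letter $\iota_v$ is a $T$, which is never dotted. This proves that Eq.~(\ref{eq:dotted}) is a spanning set.

Next we apply $\sigma$, using
\begin{equation}
\begin{gathered}
\sigma(\dot\partial)=\xi\partial-\partial\xi\,,\qquad
\sigma(\dot\iota_v)=[\xi,\iota_v]-\iota_{\xi v}\,,\qquad
\sigma(\dot\rho_v)=[\xi,\rho_v]-\rho_{\xi v}\,,\\
\sigma(\dot a)=\xi a-\sum_{\text{legs }z}a(\dots,\xi z,\dots)\,.
\end{gathered}
\end{equation}
The resulting blocks can be cut at $\xi$, exactly as we did with the $x_i$. Their space is therefore a direct sum according to the position of $\xi$: either it lies on the loop, or it separates the loop from a tree with a given set of legs.

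For $\mathsf B_1$ and $\mathsf B_{d-2}$ one term has $\xi$ on an adjoint line, and we must first move it to the $F$-lines. We use $[\xi,\iota_v]=\iota_{\xi v}$, which holds when $\iota_v$ is a $T$. Table~\ref{table:loops} gives, up to signs, the components that we need.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Position of $\xi$ & Block & Component of its image\\
\hline
on a tree with vertices & $\mathsf D_p(a)$ & $\tau_p(\xi a,v_2,\dots,v_n)$\\
\hline
on a leg $v_i$ & $\mathsf B_0$ & $\tau_0(\xi v_1,v_2,\dots,v_n)$\\
 & $\mathsf B_1$ & $\tau_1(v_1,\dots,v_{n-1},\xi v_n)$\\
 & $\mathsf A_p$, $2\leq p\leq d-3$ & $\tau_p(\xi v_1,v_2,\dots,v_n)$\\
 & $\mathsf B_{d-2}$ & $\tau_{d-2}(\xi v_1,v_2,\dots,v_n)$\\
\hline
on the loop & $\mathsf B_p$, $2\leq p\leq d-3$ &
$\tr_{L_p}(\xi\,\partial\iota_{v_1}\cdots\partial\iota_{v_n})$\\
 & & $\quad-\tr_{L_{p+1}}(\xi\,\iota_{v_1}\partial\cdots\iota_{v_n}\partial)$\\
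 & $\mathsf C_p(w)$ & $\tr_{L_p}(\xi\,\partial w\partial)$\\
\hline
\end{tabular}
\caption{Images under $\sigma$ of the dotted one-loop blocks. No block has a component in a position listed above its own.}
\label{table:loops}
\end{table}

Suppose that $\sigma$ annihilates a combination of the blocks (\ref{eq:dotted}). The first position and the independence of the $\tau_p$ show that no $\mathsf D_p(a)$ occurs. The second then excludes $\mathsf B_0$, $\mathsf B_1$, $\mathsf B_{d-2}$ and the $\mathsf A_p$. In the third, cutting at $\xi$ leaves words that are all distinct, and hence independent by Section~\ref{sec-tau}. All the coefficients vanish, and $\sigma$ is injective at one loop.

\subsection{Blocks with two or more loops}

The adjoint lines of a block form no cycles. A block with several loops can therefore be turned into a one-loop block by cutting $F$-lines and Wilson lines. Each cut creates an open Wilson line or a pair of legs of ranks $p$ and $d-p$.

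Since $d\geq5$, one of these two ranks exceeds 2. By Eq.~(\ref{eq:tau}), the undotted blocks without $\xi$ vanish. By Eq.~(\ref{eq:xiloops}), those with $\xi$ lie in $\im\sigma$.

The blocks (\ref{eq:dotted}) have no open Wilson lines, and all their legs have rank 2 except for at most one of rank 3. Hence the dotted blocks with several loops vanish too, except possibly for $d=5$ and two loops.

In that case the block is obtained by contracting a leg $\beta$ with a leg $v$ in some $\mathsf C_p(w)$ or $\mathsf D_p(a)$. In both, the dot can be placed on $Z=\partial:L_3\to L_2$. For $\mathsf C_p(w)$ this follows from Eq.~(\ref{eq:dd}). For $\mathsf D_p(a)$ we have $a=\partial a'$ by Eq.~(\ref{eq:Vtrees}), and $\tau_p(\partial\dot a',\dots)=0$. We are left with terms $\dot Z^{IJ}\Gamma_{IJ}$, with $\Gamma$ undotted.

If $\Gamma$ is disconnected, it vanishes unless it is a product $\tau_I\tau'_J$ of one-loop blocks. By Section~\ref{sec-tau} these satisfy $\tau_IZ^{IJ}=Z^{IJ}\tau'_J=0$, so that
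\begin{equation}
\tau_I\dot Z^{IJ}\tau'_J=-\dot\tau_IZ^{IJ}\tau'_J=0\,.
\end{equation}

If $\Gamma$ is connected, it is a combination of the $\tau_p$. When its only legs are $I$ and $J$, it is symmetric, while $\dot Z^{IJ}$ is antisymmetric. When there are more legs, we can use $\partial\iota_v\partial=X_v\partial$ to replace all but one of the factors $\partial\iota_v$ by $X_v$. Then both $I$ and $J$ are carried by embedding tensors, as they always are in $\tau_0$, and
\begin{equation}
\vartheta_I{}^A\dot Z^{IJ}\vartheta_J{}^B=-\dot\vartheta_I{}^AZ^{IJ}\vartheta_J{}^B=0\,.
\end{equation}
This completes the proof that the sequence (\ref{eq:sequence}) is exact.

\subsection{Identities valid in all theories}

It remains to prove I, namely that a non-zero element of $\cT$ is non-zero in some theory. We now count $\xi$ among the $x_i$, and proceed in three steps.

\begin{enumerate}
\item \textit{Single blocks.} A finite-dimensional model $N$ gives a theory with a representation $E$ by doubling:\footnote{This is the analogue of the $T^*$-extension of Ref.~\cite{Bordemann}.}
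\begin{equation}
L_p=N_p\oplus(N_{d-p})^*\,,\qquad E=N_E\oplus(N_{E^*})^*\,.
\end{equation}
A vertex is given by the operations of $N$ when exactly one of its arguments lies in a dual summand, and vanishes otherwise. Counting vertices and lines shows that a connected diagram with $l$ loops needs exactly $1-l$ legs in dual summands.

With one such leg we obtain the rooted trees evaluated in $N$, so the relations hold. Non-zero trees are detected by the free model truncated at a large number of legs. With no such leg we obtain the one-loop blocks, summed over orientations, and these are detected by the models of Section~\ref{sec-tau}. Since all other blocks vanish, every non-zero combination of blocks is detected.

\item \textit{Products of blocks.} Every non-zero block has a leg. A combination of products is therefore a sum over partitions of the legs. Choose a finest partition with a non-zero term, and take a direct sum of theories, with the legs of each part in their own summand. Only the chosen partition contributes, and it is detected by the first step.

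\item \textit{Restoring the $x_i$.} Given a theory and a representation $E$, let $\mathfrak o$ be the algebra of all linear maps of $L_2\oplus\cdots\oplus L_{d-2}$ that preserve the rank and the pairing. We get a new theory with the same $\Theta$ by setting
\begin{equation}
\fg'=(\fg\oplus\mathfrak o\oplus\mathfrak{gl}(E))\ltimes E^{\oplus m}\,,\qquad
\vartheta'=(\vartheta,T(\vartheta),\rho(\vartheta),0)\,,
\end{equation}
where $\fg'$ acts on the field strengths through $\mathfrak o$. A wheel of $\fg'$ equals $m$ times a closed Wilson line, plus terms independent of $m$.

Among the non-zero patterns of Section~\ref{sec-blocks}, consider those with the largest number $k$ of wheels. Choose one for which the sum of the labels of the starting leaves is smallest. Take $x_i$ in $\mathfrak o$, in $\mathfrak{gl}(E)$ or in the first copy of $E$, according to whether it sits on an $F$-line, sits on a Wilson line or is a starting leaf. Contract each upper adjoint leg with a covector of that copy of $E$ if it ends a Wilson line, and with a covector of $\fg$ otherwise.

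A pattern contributes to the coefficient of $m^k$ only if it has the same $x_i$ on $F$-lines and the same legs at the ends of Wilson lines. In addition, each of its open Wilson lines must contain exactly one of the chosen starting leaves. By minimality these are then its own starting leaves. Since the $x_i$ are otherwise arbitrary, this coefficient evaluates the cut diagrams in which all the legs have the chosen roles. By the second step it is non-zero for some theory.
\end{enumerate}

This proves I and, with the exactness of Eq.~(\ref{eq:sequence}), also II and III.

\section{The $Y$- and $W$-tensors of particular theories}
\label{sec-particular}

\subsection{Ungauged symmetries and moduli}

Let us fix $\fg$ and the $L_p$. To allow for the linear constraints imposed by supersymmetry, we let $c$ range over any $\fg$-invariant affine subspace of the space of deformation tensors. We work over $\mathbb C$; real tensors are obtained by taking real and imaginary parts. Let $\mathcal V$ be the variety of solutions of the constraints.

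A $Y$-tensor is now any polynomial $Y'_A(c)$ with $\vartheta_I{}^AY'_A=0$ on $\mathcal V$, and a $W$-tensor is any polynomial $W'_\sharp(c)$ with $Y_A{}^\sharp W'_\sharp=0$ on $\mathcal V$. Those of bounded degree form finite-dimensional multiplets of $\fg$.

At a point $c_0\in\mathcal V$ we have the gauge algebra, the algebra of unbroken symmetries and the space of infinitesimal moduli:
\begin{equation}
\fh=\im\vartheta\,,\qquad
\fs=\{\xi:\delta_\xi c_0=0\}\,,\qquad
\mathcal M=\frac{\{\dot c:\dot c^\sharp W_\sharp{}^\flat=0\}}{\{\delta_\xi c_0:\xi\in\fg\}}\,.
\end{equation}
We call $c_0$ \textit{regular} if it lies on only one irreducible component of $\mathcal V$, and the ranks of $\vartheta_I{}^A$ and $Y_A{}^\sharp$ attain at $c_0$ their maxima on that component. The regular points are open and dense in $\mathcal V$.

Let $P(c)$ be either of these two matrices, and $r$ its rank at a regular point $c_0$. Choose an $r\times r$ minor that does not vanish there. For each remaining column, Cramer's rule gives a polynomial vector $n(c)$ such that the entries of $Pn$ are zero or, up to sign, minors of order $r+1$. These vanish on the component through $c_0$, and the vectors $n(c_0)$ span $\ker P(c_0)$. We multiply them by a polynomial that equals 1 at $c_0$ and vanishes on the other components. Thus every vector of $\ker P(c_0)$ is the value of a polynomial vector annihilated by $P$ on all of $\mathcal V$.

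It follows that the values of the $Y$-tensors at $c_0$ fill the annihilator of $\fh$, while the standard ones span the annihilator of $\fs$. Likewise, the values of the $W$-tensors fill the annihilator of the $\delta_\xi c_0$, while the standard ones span that of all the solutions of the linearized constraints. We arrive at statement IV:
\begin{equation}\label{eq:IV}
\frac{\{\text{$Y$-tensors at }c_0\}}{\{\text{standard ones}\}}\cong(\fs/\fh)^*\,,\qquad
\frac{\{\text{$W$-tensors at }c_0\}}{\{\text{standard ones}\}}\cong\mathcal M^*\,.
\end{equation}

\subsection{Theories with one vector field}

Consider, in any $d\geq5$, a theory whose only propagating form is one vector, and let $\fg=\mathfrak{su}(2,1)$ act only on the scalars. In $d=5$ this is the bosonic content of minimal supergravity coupled to the universal hypermultiplet. The embedding tensor is a vector $\vartheta^A$ and all the constraints vanish identically. With $\kappa_{AB}$ the Killing form, the tensors
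\begin{equation}\label{eq:example}
Y'_A{}^{BC}=\delta_A{}^B\vartheta^C-\delta_A{}^C\vartheta^B\,,\qquad
W'_A=\kappa_{AB}\vartheta^B\,,
\end{equation}
solve Eqs.~(\ref{eq:orth}). Neither is standard at any $\vartheta\neq0$. The tensor $Y'$ has rank 7, while the standard $f_{AC}{}^B\vartheta^C$ has rank at most 6, and all the standard $W$-tensors vanish.

\subsection{Maximal 5-dimensional supergravity}

Here $\fg=\mathfrak e_{6(6)}$, the Chern--Simons tensor is fixed, and $\vartheta$ and $Z$ are determined by a single $\mathbf{351}$, the antisymmetric square of a 27-dimensional representation. The remaining constraints are homogeneous and quadratic \cite{dWST}. Let $c_0$ be the $SO(6)$ gauging \cite{GRW}. Under $SO(6)\times SL(2)$,
\begin{equation}
\begin{aligned}
\mathbf{27}&=(\mathbf{15},\mathbf1)+(\mathbf6,\mathbf2)\,,\\
\mathbf{78}&=(\mathbf{15},\mathbf1)+(\mathbf{20}',\mathbf1)+(\mathbf1,\mathbf3)
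+(\mathbf{10}+\overline{\mathbf{10}},\mathbf2)\,.
\end{aligned}
\end{equation}
The antisymmetric square of the $\mathbf{27}$ contains exactly one $SO(6)$ singlet. It must be $\vartheta$, and it is invariant under $SL(2)$. The algebra $\fh=\mathfrak{so}(6)$ is a semisimple ideal of $\fs$, and its centralizer in $\fg$ is $\mathfrak{sl}(2)$. Hence $\fs/\fh=\mathfrak{sl}(2)$.

The linearization of $Q_I=0$ reads
\begin{equation}
\vartheta_I{}^A\delta_A\dot c=-\dot\vartheta_I{}^A\delta_Ac_0\,.
\end{equation}
So $\fh$ acts trivially on $\mathcal M$, and each class is represented by a singlet. The only singlet is the rescaling $\dot\vartheta=\vartheta$, which does solve the linearized constraints. If it were of the form $\delta_\xi\vartheta$, we could take $\xi$ to be a singlet too, but the singlets of the $\mathbf{78}$ annihilate $\vartheta$. Therefore $\dim\mathcal M=1$.

This also shows that the tangent space of $\mathcal V$ at $c_0$ is that of the orbit of $c_0$ under $E_6$ and rescalings. That orbit is then open in $\mathcal V$ and consists of smooth points, and the ranks of $\vartheta$ and $Y$ are constant on it. Thus $c_0$ is regular.

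By Eq.~(\ref{eq:IV}), the non-standard $Y$-tensors span exactly three further directions at $c_0$, those of the 3-forms dual to the $SL(2,\mathbb R)$ currents. The non-standard $W$-tensors span exactly one, that of the 4-form dual to the gauge coupling constant.

\section{Discussion}

We have found all the generic solutions of Eqs.~(\ref{eq:orth}) in $d\geq5$, and the values of all their solutions at the regular points of any particular theory. The consequences and limits of these results are the following:

\begin{enumerate}
\item The construction of a generic hierarchy never requires non-standard de-forms or top-forms. Let $\Delta_A$ be a polynomial in the potentials, the gauge parameters and their exterior derivatives, with generic coefficients. It may be, for instance, the remainder in a Bianchi identity or the non-covariant part of a gauge variation. If $\vartheta_I{}^A\Delta_A$ vanishes as a polynomial, statement II applied to each coefficient gives $\Delta_A=Y_A{}^\sharp\Delta_\sharp$. Statement III does the same at the next level.

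\item By statement I, the constraints (\ref{eq:constraints}) generate all the generic identities. We do not claim that they are independent.

\item Non-standard tensors always rely on identities that hold only for special algebras or field contents. In Eq.~(\ref{eq:example}) the special feature is that there is only one vector. We have not studied whether supersymmetry closes on potentials coupled through these tensors.

\item Some restriction on the dimension is necessary. In $d=3$ the embedding tensor is a symmetric tensor $\vartheta^{AB}$, and the Killing form is a generic $W$-tensor. It is not standard, because the derivatives of the quadratic constraint vanish at $\vartheta=0$. Our treatment of the loops does not cover $d=4$, which we leave open.

\item Potentials that appear in no St\"uckelberg coupling, such as the 3-form dual to the superpotential in $N=1,d=4$ supergravity \cite{HHO}, are not governed by Eqs.~(\ref{eq:orth}) and lie outside our analysis.
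\end{enumerate}

\appendix

\section{Conventions and some formulae}
\label{app-conventions}

The Poisson bracket of degree $-d$ is constant on the variables and satisfies
\begin{equation}
\begin{aligned}
\{a,b\}&=-(-1)^{(|a|-d)(|b|-d)}\{b,a\}\,,\\
\{ab,e\}&=a\{b,e\}+(-1)^{|b|(|e|-d)}\{a,e\}b\,.
\end{aligned}
\end{equation}
The $K_A$ have vanishing brackets with all the field strengths.

We use the well-known correspondence between Hamiltonians and $L_\infty$ algebras with an invariant pairing \cite{Kontsevich,AKSZ}. Introduce variables $\omega^A$ of degree 1 with $\{K_A,\omega^B\}=\delta_A{}^B$. Let $\mathcal H_0$ be the BRST charge of $\fg$, which is $-\omega^A\mu_A$ plus the usual term in $f_{AB}{}^C\omega^A\omega^BK_C$. The brackets $\ell_k$ are the Taylor coefficients of the Hamiltonian vector field of $\mathcal H=c+\mathcal H_0$. Eq.~(\ref{eq:strict}) holds because $\omega$ occurs only in cubic terms. We have
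\begin{equation}
\tfrac12\{\mathcal H,\mathcal H\}=Q_0\pm\omega^A\delta_Ac+\tfrac12\{\mathcal H_0,\mathcal H_0\}\,,
\end{equation}
where the last term contains the Jacobi identity and the commutation relations.

If $L_p$ is given degree $p-1$, the $\ell_k$ are graded antisymmetric, and $\{\mathcal H,\mathcal H\}=0$ is equivalent to the $L_\infty$ identities
\begin{equation}
\mathcal R_k\equiv\sum_{i+j=k+1}\ \sum_{\text{unshuffles }\pi}\pm\,
\ell_j\bigl(\ell_i(a_{\pi(1)},\dots,a_{\pi(i)}),a_{\pi(i+1)},\dots,a_{\pi(k)}\bigr)=0\,,
\end{equation}
with the usual signs \cite{LaSt,LV}. In terms of graded commutators, the first three are $\partial^2=0$ and
\begin{equation}\label{eq:cartan}
\iota_{\partial a}=[\partial,\iota_a]\,,\qquad
\iota_{[a,b]}=[\iota_a,\iota_b]\pm[\partial,\ell_3(a,b,\cdot\,)]
\pm\ell_3(\partial a,b,\cdot\,)\pm\ell_3(a,\partial b,\cdot\,)\,.
\end{equation}
For arbitrary brackets, assembled into an odd coderivation $\ell$, the $\mathcal R_k$ are the components of $\mathcal R=\ell^2$. Therefore
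\begin{equation}\label{eq:bianchi}
[\ell,\mathcal R]=0\,.
\end{equation}

Finally, we use the Koszulness of the Lie operad \cite{GiK,LV}. Let $\mathrm{Lie}_\infty(n)$ be the complex of trees with $n$ labelled leaves and vertices $\ell_k$, $k\geq2$, whose differential splits one vertex in two. In characteristic zero its homology is $\mathrm{Lie}(n)$, the space of multilinear Lie polynomials. Hence, for any complex $M$, the natural map
\begin{equation}\label{eq:koszul}
\mathrm{Lie}_\infty(n)\otimes_{S_n}M^{\otimes n}\longrightarrow
\mathrm{Lie}(n)\otimes_{S_n}M^{\otimes n}
\end{equation}
induces an isomorphism in homology.

\section{Summary of the 5- and 6-dimensional cases}
\label{app-56}

We use the notation of Ref.~\cite{HO}, except that the field strength of the ad-forms is always $K_A$.

\subsection{Deformation tensors and constraints in $d=5$}

The bracket is $\{F^I,H_J\}=\delta^I{}_J$, and
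\begin{equation}
c=\tfrac13C_{IJK}F^IF^JF^K+\tfrac12Z^{IJ}H_IH_J+\vartheta_I{}^AF^IK_A\,,\qquad
\mu_A=-T_{A\,J}{}^IF^JH_I\,.
\end{equation}
With $X_{JK}{}^I=\vartheta_J{}^AT_{A\,K}{}^I$ one finds
\begin{equation}
Q_0=(X_{(JK)}{}^I-Z^{IL}C_{JKL})F^JF^KH_I+\vartheta_J{}^AZ^{JI}K_AH_I\,.
\end{equation}
Together with the gauge invariance of $\vartheta$, $Z$ and $C$, these are the five constraints of Ref.~\cite{HO}. Its three 4-forms and five 5-forms thus account for all the generic St\"uckelberg couplings of these ranks.

\subsection{Deformation tensors and constraints in $d=6$}

The brackets are $\{F^i,G_j\}=\delta^i{}_j$ and $\{H_M,H_N\}=\eta_{MN}$, and
\begin{equation}
\begin{aligned}
c&=d^M{}_{ij}F^iF^jH_M-Z^{iM}G_iH_M+\vartheta_i{}^AF^iK_A\,,\\
\mu_A&=-T_{A\,j}{}^kF^jG_k+\tfrac12T_A{}^{MN}H_MH_N\,.
\end{aligned}
\end{equation}
One finds
\begin{equation}
\begin{aligned}
Q_0={}&\tfrac12d_{M\,ij}d^M{}_{kl}F^iF^jF^kF^l
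+(X_{(jk)}{}^i-Z^{iM}d_{M\,jk})F^jF^kG_i
+\tfrac12Z^{iM}Z^j{}_MG_iG_j\\
&-\tfrac12(X_{i\,MN}-4Z^j{}_{[M}d_{N]\,ij})F^iH^MH^N
-\vartheta_i{}^AZ^{iM}K_AH_M\,.
\end{aligned}
\end{equation}
Together with the gauge invariance of the three deformation tensors, these are the eight constraints of Ref.~\cite{HO}. Its three 5-forms and eight 6-forms are complete in the same sense.

\end{document}
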